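# Perpetual self-acceleration of finite-energy beams in the space fractional Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ideal self-accelerating beams carry an infinite energy, and their usual truncated versions only accelerate for a while. In the fractional Schrödinger equation of order $\alpha$, the front of an ideal $n$th-order caustic beam is known to move as $t^\beta$, with $\beta=(n-1)/(n-\alpha)$. Here, I determine which accelerations the density peak of a square-integrable packet can sustain forever, allowing for every initial condition. I bound the density that any packet can deliver along any convex trajectory, and I show that caustic beams asymptotically saturate this bound. A necessary and sufficient condition on regular trajectories follows. For $\alpha>3/2$, the law $t^\beta$ can be sustained if and only if $\beta<(3\alpha-4)/(2\alpha-3)$, so that the Airy parabola is the first forbidden power law of the conventional Schrödinger equation. For $\alpha\le3/2$ every power is allowed, and for $\alpha<3/2$ the peak need not even decay.

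## I. Introduction

The space fractional Schrödinger equation (SFSE) was introduced by Laskin, who replaced the Brownian paths of quantum mechanics with Lévy flights [1]. It has since found a home in optics, first through a cavity proposal [2] and then in experiments with femtosecond pulses [3].

The Airy packet of Berry and Balazs [4] accelerates in free space, but it cannot be normalised. Its exponentially truncated version has a finite energy [5] and a finite range, which remains a practical concern today [6]. Caustic beams can be sent along arbitrary convex paths by shaping their phase in real space [7,8] or in momentum space [9]. Goutsoulas and Efremidis showed how to prescribe their peak amplitude as well [10], and Shen and Serkh constructed finite-energy Airy-type beams that are optimally concentrated near their main lobes [11].

In the SFSE, the bending of an Airy beam weakens when the fractional order $\alpha$ is lowered [12]. Extending a result for $\alpha=2$ [13], Colas found that the front of a beam with spectral phase $k^n$ moves as $t^\beta$, with $\beta=(n-1)/(n-\alpha)$ [14]. This law describes the caustic of an infinite-energy beam, and the fringes of the truncated beams of Ref. [14] eventually vanish. One may ask whether this is due to the chosen truncation or to the finite energy itself. An answer requires a statement on all initial conditions and on arbitrarily long times, which to my knowledge the above works do not provide.

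In this paper, I prove a necessary and sufficient condition for the peak of a finite-energy beam to follow a given regular trajectory forever. For the $n$th-order law it reduces to $n>3(\alpha-1)$. I also obtain the slowest possible decay of the peak, and the asymptotically minimal energy needed to maintain a given density along the path.

Section II introduces the SFSE and shows how fast a packet can decay. In Section III, I construct finite-energy caustic beams. In Section IV, I bound the performance of all other beams. Section V combines these results, and Section VI concludes. The technical estimates are proved in three Appendices.

## II. Wave packet decay in the fractional Schrödinger equation

With $\hbar=1$, the one-dimensional SFSE reads in momentum space

$$i\partial_t\psi(k,t)=E(k)\psi(k,t),\qquad E(k)=D_\alpha|k|^\alpha,\tag{1}$$

where $1<\alpha\le2$. An initial spectrum $f(k)$ evolves into

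$$\psi(x,t)=\frac1{\sqrt{2\pi}}\int f(k)\,e^{i[kx-E(k)t]}\,dk.\tag{2}$$

As is customary for beams, "finite energy" means that $N=\int|f|^2dk$ is finite and nonzero. The mean value of $E$ is discussed separately in Section V. To give a meaning to the density at a point, I consider solutions that are continuous in $x$ at the times of interest. Nothing else is assumed about $f$. Below, $\|\cdot\|$ is the $L^2$ norm, and $c$ and $C$ are positive constants whose values may change.

A finite-energy packet cannot fade arbitrarily fast. Take a smooth spectrum $g$, with compact support away from $k=0$, such that $\|f-g\|\le\sqrt N/4$. The corresponding solution obeys $\|x\psi_g\|=\|\partial_k(ge^{-iEt})\|\le Ct$ for $t\ge1$. For a large enough speed $U$, its $L^2$ norm on $|x|>Ut$ is thus at most $\sqrt N/4$, and that of $\psi$ is at most $\sqrt N/2$. Three quarters of $N$ therefore lie in $|x|\le Ut$, so that

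$$\sup_x|\psi(x,t)|^2\ge\frac{3N}{8Ut}\qquad(t\ge1).\tag{3}$$

An accelerating lobe has to compete with this $1/t$ background. I say that a beam *follows the trajectory $X(t)$ forever* if, for some $c>0$ and all large $t$,

$$|\psi(X(t),t)|^2\ge c\,\sup_x|\psi(x,t)|^2.\tag{4}$$

This is a weak requirement. It holds, for instance, if $X(t)$ stays within the half-maximum width of the highest peak.

## III. Finite-energy caustic beams

Consider a $C^2$ trajectory with $v=\dot X>0$ and $\ddot X>0$. At each time, one mode $\kappa(t)>0$ has the same velocity as the trajectory:

$$E'(\kappa)=v,\qquad G=E''(\kappa).\tag{5}$$

From the local dispersion $G$ and the acceleration, one can form a length and a velocity,

$$\ell=\left(\frac{G^2}{2\ddot X}\right)^{1/3},\qquad w=(G\ddot X)^{1/3}.\tag{6}$$

They will be the width of the main lobe and its cost per unit time. Since $G\dot\kappa=\ddot X$ and $G\kappa=(\alpha-1)v$, one has

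$$\dot\kappa=\frac{G}{2\ell^3},\qquad w=2^{-1/3}\frac G\ell=2^{2/3}\ell^2\dot\kappa,\qquad \Lambda\equiv\kappa\ell=\frac{\alpha-1}{2^{1/3}}\,\frac vw.\tag{7}$$

I denote by $\theta(k)$ the inverse function of $\kappa(t)$. It allows any function of time, such as $\ell$ or $\Lambda$, to be read as a function of $k$, and a prime always stands for $d/dk$.

I call a trajectory *regular* if it is $C^3$ on some interval $[t_0,\infty)$ with $t_0>0$, and

$$v\to\infty,\qquad \ddot X\le Cv^2,\qquad v\,|\dddot X|\le C\ddot X^2.\tag{8}$$

This class contains all powers $t^\beta$ with $\beta>1$, their logarithmic corrections, and $\exp(t^b)$ for $b>0$. The last condition bounds $d\ln\ddot X/d\ln v$. The second one gives $w\le Cv^{2/3}$, because $G$ is bounded. Hence, for $k\ge k_0=\kappa(t_0)$,

$$k|\ell'(k)|\le C\ell(k),\qquad\Lambda(k)\ge c\,k^{(\alpha-1)/3}.\tag{9}$$

The spectral phase $S$ whose caustic is $X$ follows from the usual tangency condition [9]. I also need a second phase $\sigma$:

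$$S'(k)=\theta(k)E'(k)-X(\theta(k)),\qquad\sigma'(k)=\ell(k).\tag{10}$$

Differentiating gives $S''=\theta E''$. The total phase $\Phi(k)=kx-E(k)t+S(k)$ therefore satisfies

$$\Phi'(\kappa)=x-X(t),\qquad\Phi''(k)=E''(k)\,[\theta(k)-t],\qquad\theta'=2\ell^3/E''.\tag{11}$$

Let now $I(t)>0$ be a target peak density, such that

$$I\ \text{is non-increasing},\qquad tI\ \text{is non-decreasing},\qquad tI\to\infty.\tag{12}$$

Let $\zeta\approx-1.0188$ be the point where $|\mathrm{Ai}|$ reaches its global maximum $\mathrm{Ai}(\zeta)\approx0.5357$. I take as initial condition

$$f(k)=\frac{\ell(k)\sqrt{I(\theta(k))}}{\sqrt{2\pi}\,\mathrm{Ai}(\zeta)}\,e^{i[S(k)+\zeta\sigma(k)]}\qquad(k\ge k_0),\tag{13}$$

with $f=0$ for $k<k_0$. The term $\zeta\sigma$ shifts the caustic so that the main lobe itself lies on $X$. By Eq. (7), the energy of this beam is exactly

$$N=\frac1{C_*}\int_{t_0}^\infty wI\,dt,\qquad C_*=2^{5/3}\pi\,\mathrm{Ai}(\zeta)^2\approx2.862.\tag{14}$$

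In Appendix A, I prove that for every regular trajectory, and every $I$ that satisfies Eq. (12) and makes $N$ finite,

$$|\psi(x,t)|^2=\frac{I(t)}{\mathrm{Ai}(\zeta)^2}\left[\mathrm{Ai}^2\!\left(\frac{x-X(t)}{\ell(t)}+\zeta\right)+o(1)\right]\tag{15}$$

as $t\to\infty$, *uniformly over all real $x$*.

For $\alpha=2$, the Airy profile near the caustic and the control of its height are known [7,10]. What matters here is the uniformity, which shows that no other part of the beam can outshine the lobe. The global maximum of the density is asymptotic to $I(t)$ and is located at $X(t)+o(\ell)$. In particular, Eq. (4) holds for every $c<1$.

## IV. Energy cost of self-acceleration

Equation (14) gives the cost of one particular design. A different beam, such as a succession of tightly focused packets, could conceivably be cheaper. In Appendix B, I prove that every finite-energy solution obeys

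$$\int\min(w,v)\,|\psi(X(t),t)|^2\,dt\le C_\alpha N.\tag{16}$$

This holds on any time interval and for every $C^2$ trajectory with $v>0$ and $\ddot X>0$, regular or not. The constant depends on $\alpha$ only.

For $\alpha=2$, a Galilean boost makes $v$ as large as desired on any compact time interval without changing $w$. With $D_2=1/2m$, every $C^2$ trajectory with $\ddot X>0$ thus satisfies

$$\int\big(\ddot X/m\big)^{1/3}\,|\psi(X(t),t)|^2\,dt\le C_2N.\tag{17}$$

These bounds have relatives in harmonic analysis. Modes that cross a line transversally obey Kato's smoothing estimate [15]. For a fixed smooth arc, the power $1/3$ is that of oscillatory integral operators with fold singularities [16], which also govern weighted Fourier estimates on circles [17]. Traces along curves were recently studied for periodic solutions [18]. The measure $\ddot X^{1/3}dt$ is the affine arclength, familiar from Fourier restriction to convex curves [19]. The point of Eq. (16) is that a single constant serves for all trajectories, however long they are and however erratically $\ddot X$ varies.

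The best constant can be identified when the lobe contains many wavelengths and its width varies slowly. For a $C^3$ trajectory, let

$$\epsilon=\sup\,\max\left(\frac1\Lambda,\frac{|\ell'|}{\ell^2}\right),\tag{18}$$

the supremum being taken over the time interval considered. In Appendix C, I show that for small $\epsilon$ and every initial condition,

$$\int w\,|\psi(X(t),t)|^2\,dt\le\big[C_*+O(\epsilon^{1/41})\big]N.\tag{19}$$

The implied constant depends on $\alpha$ only, and I have not tried to optimise the exponent.

For a regular trajectory on $[T,\infty)$, Eq. (9) gives $\epsilon\to0$ as $T\to\infty$, and Appendix C shows that the best constant tends to $C_*$. Any beam whose density on the trajectory is at least $I(t)$ for $t\ge T$ thus needs an energy

$$N\ge\frac{1-o(1)}{C_*}\int_T^\infty wI\,dt.\tag{20}$$

To leading order, this is the energy that the beam of Eq. (13) stores in the modes $k\ge\kappa(T)$. In this sense, caustic beams are asymptotically optimal among all wave packets.

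## V. Perpetual self-acceleration in the fractional Schrödinger equation

I can now state the main result. *A regular trajectory can be followed forever by a finite-energy solution of the SFSE if and only if*

$$\int^\infty\big[E''(\kappa)\,\ddot X\big]^{1/3}\,\frac{dt}t<\infty.\tag{21}$$

Suppose first that a beam follows $X$. By Eqs. (3) and (4), its density on the trajectory is at least $c/t$ at long times. Since $w\le v$ at such times, Eq. (16) implies Eq. (21).

Conversely, assume Eq. (21). By dominated convergence, one can choose times $t_j\ge2^j$, for $j\ge1$, such that $\int_{t_0}^\infty w\,dt/\max(t,t_j)\le2^{-j}$. The function $I(t)=\sum_j1/\max(t,t_j)$ satisfies Eq. (12), and $\int wI\,dt\le1$. The beam of Eq. (13) then has a finite energy, and it follows $X$ by Eq. (15). This completes the proof.

Consider now the power laws $X\propto t^\beta$, with $\beta>1$. Equation (10) gives $S\propto k^n$ with $\beta=(n-1)/(n-\alpha)$, which is the relation of Ref. [14], for any real $n>\alpha$. One also finds

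$$\kappa\propto t^{1/(n-\alpha)},\qquad\ell\propto\kappa^{(n-3)/3},\qquad w\propto t^{-\gamma},\qquad\gamma=\frac{n-3(\alpha-1)}{3(n-\alpha)}.\tag{22}$$

The criterion becomes $n>3(\alpha-1)$. It is automatically satisfied for $\alpha\le3/2$, and otherwise reads

$$\beta<\frac{3\alpha-4}{2\alpha-3}.\tag{23}$$

For $\alpha=2$, every $\beta<2$ can be sustained, including the Pearcey ($n=4$) and Swallowtail ($n=5$) laws. The Airy parabola cannot, whatever the truncation or phase. By Eqs. (3) and (17), neither can any $C^2$ trajectory with $\ddot X\ge c$. The obstruction is marginal, since $X=t^2/(\ln t)^b$ is allowed exactly when $b>3$.

For $\alpha<2$, the Airy law is allowed. An explicit example is

$$f(k)=k^{-\rho}e^{ik^3}\quad(k\ge1),\qquad\tfrac12<\rho<\tfrac12(3-\alpha).\tag{24}$$

Up to a translation and a constant factor, this is Eq. (13) with $I\propto t^{-2\rho/(3-\alpha)}$. The range of $\rho$ closes precisely at $\alpha=2$.

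Lowering $\alpha$ reduces $\beta$ at fixed $n$ [14], but it enlarges the set of sustainable trajectories. Indeed, $w^3\propto\ddot X\,v^{-(2-\alpha)/(\alpha-1)}$. At $\alpha=3/2$, the trajectory $\exp(t^b)$ is allowed exactly when $b<1$. For $\alpha<3/2$, the integral $\int w^3dt$ always converges, and Hölder's inequality shows that *every* regular trajectory satisfies Eq. (21).

The same results determine how bright the lobe can remain. By Eqs. (14)–(16), a density $I\propto t^{-\mu}$ with $0\le\mu<1$ can be maintained on a power law if and only if

$$\mu>1-\gamma=\frac{2n-3}{3(n-\alpha)}.\tag{25}$$

Reference [14] exhibits three beams that share the exponent $\beta=4/3$, namely $(n,\alpha)=(3,1.5)$, $(4,1.75)$ and $(5,2)$. Equation (25) tells them apart, with respective limits $18/27$, $20/27$ and $21/27$.

Setting $\mu=0$, one finds finite-energy beams that accelerate forever with a peak density tending to a nonzero constant. They exist exactly when

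$$\alpha<\frac32\qquad\text{and}\qquad\beta>\frac1{3-2\alpha},\tag{26}$$

which includes uniform acceleration for $\alpha<5/4$. The norm is conserved because the lobe narrows.

No regular trajectory supports such a beam when $\alpha\ge3/2$. It would require $\int w\,dt\propto\int\ell^2dk<\infty$, and hence $\ell\le Ck^{-1/2}$ by Eq. (9). Then $\theta'\le C\ell^2k^{3/2-\alpha}$ would be integrable, in contradiction with $\theta\to\infty$.

Finally, one may also require that $\int|k|^p|f|^2dk$ be finite for some $p>0$. A power law can then be followed forever if and only if

$$n>3(\alpha-1+p).\tag{27}$$

If this holds, $\kappa^pw$ decays as a power of $t$, and the beam of Eq. (13) with $I=t^{-\mu}$ has a finite moment for $\mu$ close to $1$. Otherwise $\kappa^pw\ge c$, and Eq. (B7) makes the density on the trajectory integrable in time, which contradicts Eqs. (3) and (4). A finite mean value of $E$ corresponds to $p=\alpha$, and gives $\beta<(6\alpha-4)/(5\alpha-3)$. Perpetual acceleration thus survives this stronger constraint for every $\alpha$, with $\beta<8/7$ in the conventional equation.

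## VI. Conclusion

I have shown that a finite energy does not by itself make self-acceleration transient. Maintaining a density $I$ on a curved path costs an energy $wI/C_*$ per unit time in the limit of small $\epsilon$, and no wave packet does better. Comparing this cost with the $1/t$ dispersive background gives the exact set of regular trajectories that can be followed forever, and singles out the fractional order $\alpha=3/2$.

The beams constructed here have unbounded spectra, so an experiment would reproduce a finite part of their motion, to which the bounds of Section IV still apply. For irregular trajectories, I have only obtained the necessary condition $\int^\infty\min(w,v)\,dt/t<\infty$. The same approach could be tried on other dispersion relations and in higher dimensions.

## Appendix A

I prove Eq. (15). Here $A\lesssim B$ means $A\le CB$, with $C$ independent of $x$, $t$ and the parameter $L$ below, and $A\asymp B$ means $A\lesssim B\lesssim A$. I use van der Corput's lemma [20]: if a real $C^2$ phase satisfies $|\Psi''|\ge\Gamma$ on an interval, then

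$$\left|\int Ae^{i\Psi}dk\right|\le C\,\Gamma^{-1/2}\big(\sup|A|+\operatorname{Var}A\big),\tag{A1}$$

where $\operatorname{Var}$ is the total variation. In particular, uniformly in $y$,

$$\int_{-L}^Le^{i(u^3/3+yu)}du=2\pi\,\mathrm{Ai}(y)+O(L^{-1/2}).\tag{A2}$$

The beam is $\psi=[2\pi\mathrm{Ai}(\zeta)]^{-1}\int_{k_0}^\infty Ae^{i\Psi}dk$, with $A=\ell\sqrt I$ and $\Psi=\Phi+\zeta\sigma$. Note that $\Psi''=\Phi''+\zeta\ell'$ does not depend on $x$, and that $|\ell'|\lesssim\ell^2/\Lambda$.

By Eqs. (9) and (11), the functions $\ell$, $E''$ and $\theta'$ vary by bounded factors on each interval $[\lambda,2\lambda]$. Integrating $\theta'$ from $k/2$ to $k$ gives $k\theta'\lesssim\theta$ for $k\ge2k_0$, and this extends to $[k_0,2k_0]$ by continuity. With Eq. (12), it follows that $(k_1/k_2)^C\le I(k_2)/I(k_1)\le1$ for $k_1<k_2$. Hence $\sup A+\operatorname{Var}A\lesssim A(\lambda)$ on $[\lambda,2\lambda]$.

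I fix $L\ge1$, let $t\to\infty$, and split the integral into four parts. Quantities without an argument are taken at $k=\kappa$.

(i) *The core, $|k-\kappa|\le L/\ell$.* Here $\ell(k)$, $E''(k)$ and $I(k)$ are constant up to factors $1+O(L/\Lambda)$. Setting $u=\ell(k-\kappa)$ and $y=(x-X)/\ell$, Eq. (11) gives

$$\Psi(k)-\Psi(\kappa)=(y+\zeta)u+u^3/3+O(L^4/\Lambda),$$

with an error independent of $y$. By Eq. (A2), the core contributes $e^{i\Psi(\kappa)}\sqrt I\,[2\pi\mathrm{Ai}(y+\zeta)+O(L^{-1/2})+o(1)]$.

(ii) *The rest of $[\kappa/2,2\kappa]$.* On these two intervals, $|\Phi''|\gtrsim\ell^3|k-\kappa|\ge L\ell^2$, which dominates $\zeta\ell'$. By Eq. (A1), they contribute $O(\sqrt{I/L})$.

(iii) *The modes $k\ge2\kappa$.* On $[\lambda,2\lambda]$, with $\lambda=2^j\kappa$ and $j\ge1$, one has $\theta(k)-t\ge\theta(\lambda)-\theta(\lambda/2)\gtrsim\lambda\theta'(\lambda)$. Thus $\Psi''\gtrsim\ell(\lambda)^2\Lambda(\lambda)$, and the interval contributes

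$$O\big(\sqrt{I(\lambda)/\Lambda(\lambda)}\big)=O\big(\sqrt I\,\lambda^{-(\alpha-1)/6}\big).$$

The sum over $j$ is $o(\sqrt I)$. It converges uniformly in $x$, which also shows that $\psi$ is continuous.

(iv) *The modes $k\le\kappa/2$.* Here

$$t-\theta(k)\gtrsim t\,k\theta'(k)/\theta(k).$$

If $\theta(k)\le t/2$, this follows from $k\theta'\lesssim\theta$. Otherwise, it follows from $t-\theta(k)\ge\theta(2k)-\theta(k)\gtrsim k\theta'(k)$. Therefore $|\Phi''(k)|\gtrsim t\,\ell(k)^2\Lambda(k)/\theta(k)$. This dominates $\zeta\ell'(k)$, because $\theta(k)/[t\Lambda(k)^2]\to0$ uniformly on $k_0\le k\le\kappa/2$.

Let $h(t)=tI(t)$. The part of $[\lambda,2\lambda]$ below $\kappa/2$, with $\lambda=2^jk_0$ and $j\ge0$, contributes at most

$$C\sqrt I\left[\frac{h(\theta(\lambda))}{h(t)}\right]^{1/2}\Lambda(\lambda)^{-1/2}.$$

The bracket is at most $1$ and tends to $0$ for each $j$, while $\sum_j\Lambda(2^jk_0)^{-1/2}$ is finite. By dominated convergence, the total is $o(\sqrt I)$.

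All these bounds are uniform in $x$. Letting $t\to\infty$ and then $L\to\infty$ proves Eq. (15).

## Appendix B

I prove Eq. (16). Implied constants now depend on $\alpha$ only. Two standard tools are needed [20]:

- Schur's test bounds the norm of an integral operator by the geometric mean of the largest row and column integrals of the modulus of its kernel.
- The Hardy–Littlewood maximal function satisfies $\|\mathcal Mu\|\lesssim\|u\|$. Moreover, $|P*u|\le(\int P)\,\mathcal Mu$ for any even $P\ge0$ that decreases on $(0,\infty)$.

Fix a smooth even function $0\le\eta\le1$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Replacing $f$ by $\eta(k/R)f$ convolves $\psi$ with an approximate identity, and the result converges pointwise as $R\to\infty$. By Fatou's lemma, I may thus assume that $f$ has compact support. I may also assume that the time interval is compact.

For a real cut-off $\chi(k,t)$, let $\psi_\chi(t)$ be Eq. (2) at $x=X(t)$, with $\chi f$ in place of $f$. For a weight $W(t)\ge0$, the squared norm of the map $f\mapsto\sqrt W\psi_\chi$ equals the norm of the operator with kernel $\sqrt{W(t)W(s)}\,K(t,s)/2\pi$, where

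$$K(t,s)=\int\chi(k,t)\chi(k,s)\,e^{i(t-s)[k\bar v-E(k)]}\,dk,\qquad\bar v=\frac{X(t)-X(s)}{t-s}.\tag{B1}$$

By convexity, $\bar v$ lies between $v(t)$ and $v(s)$.

Suppose that the amplitude in Eq. (B1) is supported on a set of length $O(\lambda)$, with first and second derivatives $O(\lambda^{-1})$ and $O(\lambda^{-2})$. Suppose also that on this set $|E'-\bar v|\gtrsim V$, $|E''|\lesssim V/\lambda$ and $|E'''|\lesssim V/\lambda^2$. Two integrations by parts then give

$$|K(t,s)|\lesssim\lambda\,(1+\lambda V|t-s|)^{-2}.\tag{B2}$$

I write $\psi(X(t),t)=\psi_{\rm near}+\psi_{\rm far}$, using the cut-offs $\eta_0=\eta(2(k-\kappa)/\kappa)$ and $1-\eta_0$.

*Far modes.* Take $W=v$. One has $1-\eta_0=b(k/\kappa)$, where $b$ vanishes on $[\frac34,\frac54]$. Decompose $b$ into $b_0=b\eta$ and $b_j(q)=b(q)[\eta(2^{-j}q)-\eta(2^{1-j}q)]$ for $j\ge1$. Each $b_j$ with $j\ge1$ is split further into its parts with $q<1$ and $q>1$.

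For such a part, $K$ vanishes unless $\kappa(t)\asymp\kappa(s)$. On the support, $k$ lies either below $\frac34$ of both values of $\kappa$ or above $\frac54$ of both, so that $|E'(k)-\bar v|\gtrsim|E'(k)|$. Equation (B2) applies with $\lambda=2^j\kappa$ and $V=2^{j(\alpha-1)}v$. Schur's test gives the norm $O(2^{-j(\alpha-1)/2})$ for the map $f\mapsto\sqrt v\,\psi_\chi$, which is summable in $j$.

For $b_0$, let $\kappa_-=\min(\kappa(t),\kappa(s))$, $k=\kappa_-q$ and $z=\kappa_-[X(t)-X(s)]$. Then

$$K=\kappa_-\int B(q)e^{iz\phi(q)}dq,\qquad\phi(q)=q-\frac{E'(\kappa_-)}{\bar v}\frac{|q|^\alpha}\alpha.$$

The amplitude $B$ has uniformly bounded derivatives and is supported in $[-1,\frac34]$, where $\partial_q\phi\asymp1$.

Let $|z|\ge1$. One integration by parts produces a factor $1/z$ and the amplitude $\partial_q(B/\partial_q\phi)$, which is $O(|q|^{\alpha-2})$ with derivative $O(|q|^{\alpha-3})$. I bound the region $|q|<1/|z|$ directly, and integrate by parts again elsewhere. This gives $|K|\lesssim\kappa_-|z|^{-\alpha}\ln(2+|z|)$. Hence, for all $z$,

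$$|K|\lesssim P_{\kappa_-}\big(X(t)-X(s)\big),\qquad P_\kappa(x)=\kappa\,(1+\kappa|x|)^{-(1+\alpha)/2}.$$

In the variable $x=X(t)$, one has $v\,dt=dx$. Since $P_{\kappa_-}\le P_{\kappa(t)}+P_{\kappa(s)}$, and $\int P_\kappa\,dx$ is finite and independent of $\kappa$, the quadratic form of this kernel is at most $C\int|u|\,\mathcal Mu\,dx\lesssim\|u\|^2$. Altogether,

$$\int v\,|\psi_{\rm far}|^2dt\lesssim N.\tag{B3}$$

*Near modes.* Take $\delta=\min(1/\ell,\kappa)$ and $W=G\delta$. By Eq. (7),

$$W\asymp\min(w,v),\qquad G\delta^3\le2\dot\kappa.\tag{B4}$$

Let $u=(k-\kappa)/\delta$ and fix an integer $J\ge0$. I split $\eta_0$ into the core $\eta_0\,\eta(2^{-J}u)$ and the shells $\eta_0\,[\eta(2^{-j}u)-\eta(2^{1-j}u)]$ with $j>J$. The two halves $u>0$ and $u<0$ of each shell are treated separately.

The core satisfies $|\psi_{\rm core}|\lesssim2^J\delta\,\mathcal Mf(\kappa)$. By Eq. (B4),

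$$\int W|\psi_{\rm core}|^2dt\lesssim4^J\int(\mathcal Mf)^2d\kappa\lesssim4^JN.\tag{B5}$$

For a half-shell, let $\lambda=2^j\min(\delta(t),\delta(s))$. The kernel vanishes unless

$$G(t)\asymp G(s),\qquad\lambda\lesssim\kappa(t)\asymp\kappa(s),\qquad|\kappa(t)-\kappa(s)|\le2^j[\delta(t)+\delta(s)].$$

On the support, $k$ lies on the same side of $\kappa(t)$ and $\kappa(s)$, at a distance at least $\lambda/4$ from both. Equation (B2) thus holds with $V=G\lambda$.

Now partition the times into the sets $\Omega_a=\{a\le\delta<2a\}$, where $a$ runs over the integer powers of $2$. For $t\in\Omega_a$ and $s\in\Omega_{2^ra}$, with $r\ge0$,

$$\sqrt{W(t)W(s)}\,|K|\lesssim2^{j+r/2}\,Ga^2\,\big(1+4^jGa^2|t-s|\big)^{-2},$$

where $G$ can be taken at either time. The integral over either variable is $O(2^{r/2-j})$.

The integral over $s$ admits a second bound. By Eq. (B4), $G\,ds\lesssim(2^ra)^{-3}d\kappa(s)$, and $\kappa(s)$ is confined to an interval of length $O(2^{j+r}a)$. This integral is therefore also $O(2^{2j-3r/2})$. By Schur's test, the block has a norm at most

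$$C\min\big(2^{r/2-j},\,2^{(j-r)/2}\big).$$

At fixed $r$, the blocks with different $a$ have orthogonal domains and orthogonal ranges, so their sum obeys the same bound. The blocks with $r<0$ are the adjoints of those with $r>0$. The sum over $r$ is dominated by $r\approx3j/2$ and is $O(2^{-j/4})$. Each half-shell thus defines a map of norm $O(2^{-j/8})$, and

$$\big\|\sqrt W\,(\psi_{\rm near}-\psi_{\rm core})\big\|\lesssim2^{-J/8}\sqrt N.\tag{B6}$$

With $J=0$, Eqs. (B3)–(B6) prove Eq. (16).

The part $\psi_{\rm near}$ only involves the modes $\kappa/2\le k\le3\kappa/2$. One can therefore apply Eqs. (B5) and (B6) on each time interval over which $\kappa$ doubles, with $f$ restricted to these modes, then multiply by $\kappa^p$ and sum. For a regular trajectory, where $W\asymp w$ with constants depending on $X$, adding Eq. (B3) gives

$$\int\min(\kappa^pw,v)\,|\psi(X(t),t)|^2dt\le C\int(1+|k|^p)|f|^2dk.\tag{B7}$$

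## Appendix C

I prove Eq. (19), with the reductions and notation of Appendix B. The idea is to turn the core into a convolution. For a parabola at $\alpha=2$ this step is exact, and amounts to the familiar passage to a uniformly accelerated frame [21].

Let $L=2^J$, with $\epsilon L$ small. Then $\delta=1/\ell$, $W=2^{1/3}w$, and $\eta_0=1$ on the core. Moreover, $w\lesssim\epsilon v$ by Eq. (7). Equations (B3) and (B6) give

$$\big\|\sqrt w\,(\psi-\psi_{\rm core})\big\|\lesssim(\epsilon^{1/2}+L^{-1/8})\sqrt N.\tag{C1}$$

I extend $\ell(k)$ by constants outside the range of $\kappa$, so that $1/\ell$ has Lipschitz constant at most $\epsilon$. I extend $\theta$, $S$ and $\sigma$ to all $k>0$ through $\theta'=2\ell^3/E''$, $S''=\theta E''$ and $\sigma'=\ell$. Equation (11) remains valid.

For $k>0$, write $f(k)=\ell(k)^{1/2}e^{iS(k)}g(\sigma(k))$, so that $\|g\|^2\le N$. Set $\tau=\sigma(\kappa(t))$ and $\xi=\sigma(k)$. By Eq. (7), $w\,dt=2^{2/3}\ell(\kappa)\,d\tau$, and therefore

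$$\int w|\psi_{\rm core}|^2dt=2^{2/3}\int\left|\int H(\tau,\xi)\,g(\xi)\,d\xi\right|^2d\tau,$$

where, with $\Phi$ taken at $x=X(t)$,

$$H=\frac1{\sqrt{2\pi}}\left[\frac{\ell(\kappa)}{\ell(k)}\right]^{1/2}\eta\!\left(\frac{\ell(\kappa)(k-\kappa)}L\right)e^{i[\Phi(k)-\Phi(\kappa)]}.$$

For $|k-\kappa|\le2L/\ell(\kappa)$, both $\ell(k)$ and $E''(k)$ are constant up to factors $1+O(\epsilon L)$. Equation (11) then gives

$$\xi-\tau=\ell(\kappa)(k-\kappa)+O(\epsilon L^2),\qquad\Phi(k)-\Phi(\kappa)=\tfrac13(\xi-\tau)^3+O(\epsilon L^4).$$

Hence $H$ differs by $O(\epsilon L^4)$ from the convolution kernel

$$H_0=\frac1{\sqrt{2\pi}}\,\eta\!\left(\frac{\xi-\tau}L\right)e^{i(\xi-\tau)^3/3}.$$

Both kernels vanish for $|\xi-\tau|>2L$, so their difference has norm $O(\epsilon L^5)$ by Schur's test. By Plancherel's theorem and Eqs. (A1) and (A2), the norm of $H_0$ on the whole line is

$$\frac1{\sqrt{2\pi}}\sup_y\left|\int\eta(u/L)\,e^{i(u^3/3+yu)}du\right|=\sqrt{2\pi}\,\mathrm{Ai}(\zeta)+O(L^{-1/2}).$$

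Combining these estimates with Eq. (C1), one obtains

$$\|\sqrt w\,\psi\|\le\Big[\sqrt{C_*}+O\big(\epsilon^{1/2}+L^{-1/8}+\epsilon L^5\big)\Big]\sqrt N.$$

The choice $L\asymp\epsilon^{-8/41}$ proves Eq. (19).

For a regular trajectory on $[T,\infty)$, the variable $\tau$ covers a half-line, because $\sigma'=\Lambda/k$. Choose a compactly supported $g$ that nearly attains the norm of $H_0$, and translate it until both $g$ and $H_0g$ are supported in this half-line. On a compact time interval covering these supports, the same estimates give the reverse inequality, with the same error. The best constant on $[T,\infty)$ therefore tends to $C_*$ as $T\to\infty$.
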